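\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the criterion of unrecognizability\\ by Gruenberg--Kegel graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cameron and Maslova proved that a finite group shares its Gruenberg--Kegel graph with infinitely many finite groups if and only if it shares it with a finite group whose solvable radical is non-trivial. Their proof rests on a structure theorem of Vasil'ev and on a result of Mazurov and Shi. We replace both by a single fibre product, whose properties follow from the Frattini argument. From the classification of finite simple groups we need only the list of the groups and their orders.
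\end{abstract}

\section{Introduction}

All groups in this note are finite and are counted up to isomorphism.

For a group $G$, let $\pi(G)$ be the set of primes dividing $|G|$. The \emph{Gruenberg--Kegel graph} $\Gamma(G)$ has vertex set $\pi(G)$, two different primes $r$ and $s$ being joined when some element of $G$ has order $rs$. Equality of two such graphs means equality of their vertex sets and of their edge sets. The group $G$ is \emph{unrecognizable} by this graph if $\Gamma(H)=\Gamma(G)$ for infinitely many groups $H$, and \emph{almost recognizable} otherwise. A \emph{clique} is a set of pairwise adjacent vertices; in particular, one vertex forms a clique.

The same question was first studied for the spectrum, that is, the set of element orders. V.~D.~Mazurov and W.~J.~Shi~\cite{MS} showed that a spectrum belongs to infinitely many groups exactly when it belongs to a group with non-trivial solvable radical. P.~J.~Cameron and N.~V.~Maslova~\cite[Theorem~1.2]{CM} obtained the corresponding criterion for the graph. It is the equivalence of $(1)$ and $(2)$ in the following theorem, which we prove in section~\ref{s:main}. Condition $(3)$ is added here, and the proof passes through it.

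\begin{theorem}\label{main}
For every group $G$, these three conditions are equivalent:
\begin{itemize}
\item[$(1)$] $\Gamma(G)=\Gamma(H)$ for infinitely many groups $H$;
\item[$(2)$] $\Gamma(G)=\Gamma(H)$ for some group $H$ whose solvable radical is non-trivial;
\item[$(3)$] $\Gamma(G)=\Gamma(H)$ for some group $H$ having a normal subgroup $K\ne1$ such that $\pi(K)$ is a clique in $\Gamma(H)$.
\end{itemize}
\end{theorem}

In~\cite{CM}, the implication $(2)\Rightarrow(1)$ is quoted from~\cite{MS}. The converse is reduced to almost simple groups by a theorem of A.~V.~Vasil'ev~\cite{V}: a non-solvable group in whose graph $2$ is non-adjacent to some odd vertex has just one non-abelian composition factor. (This was also proved by N.~Chigira, N.~Iiyori and H.~Yamaki~\cite{CIY}; see the account in~\cite{GKY}.) That theorem is deep. Applied to $(S\times S)\rtimes\langle\alpha\rangle$, for instance, it shows that an automorphism $\alpha$ of a non-abelian simple group $S$ fixes an involution whenever its order is a prime not dividing $|S|$. The same reduction underlies the later work of M.~A.~Grechkoseeva and A.~V.~Vasil'ev~\cite{GV} on the number of groups with a given graph, and that of M.~Lee and K.~Rekv\'enyi~\cite{LR} on prime simplicial complexes.

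Our point is that the criterion does not need this reduction. To bound the order of $H$, it is enough to know that no simple group occurs twice in its socle. A repeated factor gives a normal subgroup as in $(3)$, and Proposition~\ref{fibre} turns any such subgroup into infinitely many groups with the same graph and non-trivial solvable radical. This one construction serves for both directions of the criterion. Involutions and automorphisms of simple groups do not have to be examined.

Two ingredients come from earlier work. When $K$ is elementary abelian, the first group in our construction is the semidirect product $K\rtimes H$ used in~\cite{MS} (see also~\cite{Survey}). We have not seen in the literature its extension to an arbitrary $K$ as in~$(3)$. The finiteness of the set of simple groups with given prime divisors is well known, as is its derivation from Zsigmondy's theorem; see \cite[remark after Lemma~2]{M} and \cite[Proposition~3.1]{CM}. We include a short proof as Proposition~\ref{simple}. Through this proposition our argument, like the original one, depends on the classification of finite simple groups.

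The original argument also yields the following statement, which is \cite[Theorem~1.3(1)--(3)]{CM}. In section~\ref{s:as}, we recover it in a few lines from one further standard fact, which is not used for Theorem~\ref{main}.

\begin{cor}\label{as}
If $G\ne1$ is almost recognizable by its Gruenberg--Kegel graph, then no vertex of $\Gamma(G)$ is adjacent to all the others, and all groups with this graph are almost simple.
\end{cor}

\section{Preliminaries}\label{s:prelim}

We write $|g|$ for the order of an element $g$, and $\Soc(H)$ for the product of the minimal normal subgroups of $H$. Recall that each minimal normal subgroup is a direct power of a simple group, and that $\Soc(H)$ is the direct product of some of them. The graph of a subgroup or a quotient of $H$ is a subgraph of $\Gamma(H)$.

\begin{lemma}[Zsigmondy's Theorem, see \cite{Z}]\label{zs}
If $p$ is a prime and $m>6$, then $p$ has multiplicative order $m$ modulo some prime $r$. In particular, $p^m-1$ has a prime divisor $r>m$.
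\end{lemma}

By the classification, a non-abelian simple group is alternating, of Lie type, one of the $26$ sporadic groups, or the Tits group. We use the notation and the order formulas of~\cite{Atlas} for groups of Lie type. The classical families are $A_n(q)$, ${}^2A_n(q)$, $B_n(q)$, $C_n(q)$, $D_n(q)$ and ${}^2D_n(q)$, and each of the ten exceptional families has $q$ as its only parameter.

\begin{lemma}[see \cite{Atlas}]\label{orders}
Let $S$ be a simple group of Lie type with field parameter $q$. Put $e=2\lfloor n/2\rfloor$ if $S$ is classical with subscript $n\ge2$, and $e=1$ otherwise. Then $q$ and $q^e-1$ divide $|S|$.
\end{lemma}

\begin{proof}
Each order formula is a power of $q$ times a product of polynomials in $q$, divided by a small integer $d$ coprime to $q$. For classical groups with $n\ge2$, one of these polynomials is $q^e-1$, and $d$ divides another one: $q^{n+1}-1$ for $A_n$, $q^{n+1}-(-1)^{n+1}$ for ${}^2A_n$, $q^{2n}-1$ for $B_n$ and $C_n$, $q^n-1$ for $D_n$, and $q^n+1$ for ${}^2D_n$. In all other cases there is a factor $q-1$ or $q^2-1$. Here $d=1$, except for $A_1$, where $d$ divides $q+1$, and for $E_6$, ${}^2E_6$ and $E_7$, where $d$ divides the further factor $q^6-1$.
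\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

We begin with the construction.

\begin{prop}\label{fibre}
Let $K\ne1$ be a normal subgroup of a group $H$ such that $\pi(K)$ is a clique in $\Gamma(H)$. Choose a Sylow subgroup $P\ne1$ of $K$, put $M=N_H(P)$, and for $k\ge1$ define
\[
H_k=\{(h_0,h_1,\dots,h_k)\in H\times M^k \mid h_0K=h_1K=\dots=h_kK\}.
\]
Then $H_k$ is a group with normal subgroup $1\times P^k$, and $\Gamma(H_k)=\Gamma(H)$.
\end{prop}

\begin{proof}
Since $K$ is normal, $H_k$ is a subgroup of $H\times M^k$. It contains $1\times P^k$, which is normal even in $H\times M^k$.

By the Frattini argument, $H=MK$, so $h_0$ takes every value in $H$. Thus $H$ is a quotient of $H_k$, and $\Gamma(H)$ is a subgraph of $\Gamma(H_k)$. The two graphs have the same vertices, because $H_k\le H^{k+1}$.

Now let $(h_0,\dots,h_k)\in H_k$ have order $rs$, where $r$ and $s$ are different primes. If both divide $|K|$, they are adjacent in $\Gamma(H)$ by hypothesis. So assume that $r$ does not divide $|K|$. As $rs$ is the least common multiple of $|h_0|,\dots,|h_k|$, there are $i$ and $j$ such that $r$ divides $|h_i|$ and $s$ divides $|h_j|$. Since $r$ does not divide $|K|$, it divides the order of $h_iK=h_jK$ in $H/K$, and hence it divides $|h_j|$. Therefore $|h_j|=rs$, and again $r$ and $s$ are adjacent in $\Gamma(H)$.
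\end{proof}

\begin{prop}\label{simple}
For a finite set $\pi$ of primes, only finitely many non-abelian simple groups $S$ satisfy $\pi(S)\subseteq\pi$.
\end{prop}

\begin{proof}
The degree of an alternating group $S$ is less than the smallest prime outside $\pi$. So it remains to consider $S$ of Lie type, with field parameter $q=p^f$, where $p$ is prime. By Lemma~\ref{orders}, the set $\pi$ contains $p$ and all prime divisors of $p^{fe}-1$. Lemma~\ref{zs} now gives $fe\le\max(\pi\cup\{6\})$. This bounds $q$ and, for classical groups, also $n\le e+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(2)\Rightarrow(3)$. Take for $K$ a minimal normal subgroup of $H$ inside the solvable radical. Then $\pi(K)$ is a single vertex.

\smallskip
$(3)\Rightarrow(1)$ and $(3)\Rightarrow(2)$. The groups $H_k$ of Proposition~\ref{fibre} have graph $\Gamma(G)$ and unbounded orders, and each has the non-trivial solvable normal subgroup $1\times P^k$.

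\smallskip
$(1)\Rightarrow(3)$. Suppose that $(3)$ fails, and let $H$ be any group with $\Gamma(H)=\Gamma(G)$. If $T$ is a simple group, and either $T$ is abelian or $m\ge2$, then $\Gamma(T^m)$ is complete, so $H$ has no normal subgroup isomorphic to $T^m$. Hence the minimal normal subgroups of $H$ are non-abelian simple groups. No two of them are isomorphic, since their product would be a normal subgroup $T^2$. It follows that $|\Soc(H)|\le c$, where $c$ is the product of the orders of all non-abelian simple groups $S$ with $\pi(S)\subseteq\pi(G)$. By Proposition~\ref{simple}, $c$ is finite.

The centralizer of $\Soc(H)$ is normal in $H$ and meets $\Soc(H)$ in $Z(\Soc(H))=1$. So it contains no minimal normal subgroup of $H$, and is trivial. Thus $H$ embeds in $\Aut(\Soc(H))$, and $|H|\le c!$. Since $c$ depends only on $G$, condition $(1)$ fails.
\end{proof}

\section{Proof of Corollary~\ref{as}}\label{s:as}

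Here we use that non-abelian simple groups have even order, together with the following standard consequence of the classification.

\begin{lemma}[see {\cite[Theorem~7.1.2 and Proposition~4.9.1]{GLS}}, and also \cite{AGS}]\label{coprime}
Let $\alpha$ be an automorphism of a non-abelian simple group $S$ whose order is a prime not dividing $|S|$. Then $S$ is of Lie type, $\alpha$ is a field automorphism, and $C_S(\alpha)$ is a group of the same Lie type over a subfield. In particular, $|C_S(\alpha)|$ is even.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{as}]
All three conditions of Theorem~\ref{main} fail for $G$. If a vertex $r$ were adjacent to all the others, the direct product of $G$ with a cyclic group of order $r$ would satisfy $(2)$. So there is no such vertex.

Let $\Gamma(H)=\Gamma(G)$. We saw in section~\ref{s:main} that the minimal normal subgroups of $H$ are non-abelian simple and that $H$ embeds in $\Aut(\Soc(H))$. Suppose that $A$ and $B$ are two different minimal normal subgroups. Choose an element $x\in H$ of odd prime order $r$, with $r$ non-adjacent to $2$. Since $A$ centralizes an involution of $B$, the prime $r$ does not divide $|A|$. So either $x$ centralizes $A$, or Lemma~\ref{coprime} applies to the automorphism it induces on $A$. In both cases $x$ commutes with an involution, a contradiction. Hence $\Soc(H)$ is simple and $H$ is almost simple.
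\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS}
C.~Acciarri, R.~M.~Guralnick, P.~Shumyatsky,
Coprime automorphisms of finite groups,
arXiv:2108.00919.

\bibitem{CM}
P.~J.~Cameron, N.~V.~Maslova,
Criterion of unrecognizability of a finite group by its Gruenberg--Kegel graph,
\textit{J. Algebra} \textbf{607} (2022), 186--213; arXiv:2012.01482.

\bibitem{CIY}
N.~Chigira, N.~Iiyori, H.~Yamaki,
Non-abelian Sylow subgroups of finite groups of even order,
\textit{Invent. Math.} \textbf{139} (2000), 525--539.

\bibitem{Atlas}
J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson,
\textit{Atlas of finite groups},
Clarendon Press, Oxford, 1985.

\bibitem{GLS}
D.~Gorenstein, R.~Lyons, R.~Solomon,
\textit{The classification of the finite simple groups, Number~3},
Amer. Math. Soc., Providence, RI, 1998.

\bibitem{GKY}
M.~A.~Grechkoseeva, A.~S.~Kondrat'ev, N.~Yang,
On primes not adjacent to $2$ in the prime graphs of almost simple groups,
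arXiv:2611.23766.

\bibitem{Survey}
M.~A.~Grechkoseeva, V.~D.~Mazurov, W.~Shi, A.~V.~Vasil'ev, N.~Yang,
Finite groups isospectral to simple groups,
\textit{Commun. Math. Stat.} \textbf{11}:2 (2023), 169--194.

\bibitem{GV}
M.~A.~Grechkoseeva, A.~V.~Vasil'ev,
On the prime graph of a finite group with unique nonabelian composition factor,
arXiv:2109.05860.

\bibitem{LR}
M.~Lee, K.~Rekv\'enyi,
Prime simplicial complexes of finite groups,
arXiv:2506.19032.

\bibitem{M}
V.~D.~Mazurov,
The set of orders of elements in a finite group,
\textit{Algebra Logic} \textbf{33} (1994), 49--55.

\bibitem{MS}
V.~D.~Mazurov, W.~J.~Shi,
A criterion of unrecognizability by spectrum for finite groups,
\textit{Algebra Logic} \textbf{51}:2 (2012), 160--162.

\bibitem{V}
A.~V.~Vasil'ev,
On connection between the structure of a finite group and the properties of its prime graph,
\textit{Siberian Math. J.} \textbf{46} (2005), 396--404.

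\bibitem{Z}
K.~Zsigmondy,
Zur Theorie der Potenzreste,
\textit{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}
\end{document}
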